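# The Exact Semi-Degree Threshold for Arbitrary $H$-Linked Oriented Graphs

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $H$ be a multi-digraph with $h$ vertices and $q\ge1$ arcs. Zhou and Yan proved that a sufficiently large oriented graph of order $n$ with minimum semi-degree at least $(3n+3h+3q-5)/8$ contains every subdivision of $H$ on at most $n$ vertices with prescribed branch vertices and prescribed path lengths at least 4. We determine the exact threshold for every $H$. For all $n\ge C(h^2+q)$ it equals $\lceil(3n+3\kappa+\nu-4)/8\rceil$, where $\kappa$ is determined by the degrees of $H$ and $\nu$ is the matching number of a certain subdigraph of $H$. The quadratic dependence on $h$ is necessary, and we find the next term of the threshold for all $n\ge C(h+q)$. As consequences, we obtain the exact thresholds for strongly Hamiltonian-connected, arbitrary $q$-linked and $k$-ordered Hamiltonian oriented graphs.

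**Keywords:** Oriented graphs; Semi-degree; Arbitrary $H$-linked

## 1. Introduction

The theorems of Dirac [2] and Ghouila-Houri [4] give the degree conditions that force a Hamilton cycle in a graph and in a digraph. For an **oriented graph** $D$, that is, an orientation of a simple graph, the natural parameter is the **minimum semi-degree** $\delta^0(D)$, the smallest of all in- and out-degrees. Keevash, Kühn and Osthus [7] proved that $\delta^0(D)\ge(3n-4)/8$ forces a Hamilton cycle when the order $n$ is large, matching a construction of Häggkvist [6]. Kelly, Kühn and Osthus [9] obtained cycles of all lengths under the same condition.

Throughout, $H$ is a multi-digraph with $h$ vertices and $q\ge1$ arcs. Loops, parallel arcs and isolated vertices are allowed. A **length function** is a map $\ell:A(H)\to\{4,5,\dots\}$. Replacing each arc $e$ by a directed path of length $\ell(e)$ gives a subdivision of $H$ with
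$$N=h+\sum_{e\in A(H)}(\ell(e)-1)$$
vertices. A digraph $D$ is **$(H,\ell)$-linked** if every injection $V(H)\to V(D)$ extends to an embedding of this subdivision. It is **arbitrary $H$-linked** if this holds for all $\ell$ with $N\le|D|$. It is **Hamiltonian $H$-linked** if every injection extends to some spanning subdivision of $H$. The **threshold** for a property is the least integer $d$ such that every oriented graph $D$ of order $n$ with $\delta^0(D)\ge d$ has the property.

For undirected graphs without prescribed lengths, the sharp minimum degree condition for $H$-linkage is known for every $H$; see [5]. For oriented graphs, Zhou, Wang and Yan [14] gave sufficient conditions when $H$ is a cycle or a matching. Zhou and Yan [15] then proved that the threshold for being arbitrary $H$-linked is at most $\lceil(3n+3h+3q-5)/8\rceil$ for $n\ge n_0(h,q)$, and at most $\lceil(3n-4)/8\rceil$ when $H$ is a loop. They gave a nearly matching example when all arcs of $H$ are parallel. More recently, Wang, Wei and Yan [13] allowed $H$ to grow with $n$ in robust outexpanders. Their application to oriented graphs requires a linear excess over the extremal degree bound, and lengths above a large constant.

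We determine the threshold for every $H$. Let $B^+$ and $B^-$ be the sets of vertices of $H$ with positive out-degree and positive in-degree, respectively, and put
$$\kappa=h+q-|B^+|-|B^-|.$$
An arc $uv$ of $H$ is **critical** if $u\neq v$, $d_H^+(u)=d_H^-(v)=1$, $u\in B^-$ and $v\in B^+$. Let $\nu$ be the largest size of a matching of critical arcs.

**Theorem 1.1.** *There is an absolute constant $C_0$ such that, for every $H$ and every $n\ge C_0(h^2+q)$, the threshold for being arbitrary $H$-linked is*
$$\left\lceil\frac{3n+3\kappa+\nu-4}{8}\right\rceil.$$

This is a special case of a result that allows $H$ to have linear size and also treats individual length functions. For $E\subseteq A(H)$, let $\nu_E$ be the largest size of a matching of critical arcs in $E$. An **$E$-pair** is a pair of sets $P\subseteq B^+$, $Q\subseteq B^-$ such that

- $P$ contains all vertices of out-degree at least 2, and $Q$ contains all vertices of in-degree at least 2;
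- $P\cap Q$ contains the vertices of some matching of $\nu_E$ critical arcs in $E$.

Put $\pi(P,Q)=|P\setminus Q||Q|+|Q\setminus P||P|$, and let $\omega_E$ be the maximum of $\pi(P,Q)$ over all $E$-pairs. Note that $\omega_E\le h^2/2$.

**Theorem 1.2.** *For every $\eta\in(0,1]$ there is a constant $C$ such that, for $n\ge C(h+q)$, each of the following thresholds equals*
$$\left\lceil\frac{3N+3\kappa+\nu_E-4+g}{8}\right\rceil\quad\text{for an integer } g\ge0\text{ with }\ (8-\eta)\frac{\omega_E}{n}-2\le g\le(8+\eta)\frac{\omega_E}{n}.$$

*(i) The threshold for being arbitrary $H$-linked, where $N=n$ and $E=A(H)$.*

*(ii) The threshold for being $(H,\ell)$-linked, where $\ell$ is any length function with $n-n/C\le N\le n$, and $E=\ell^{-1}(4)$.*

Write $\omega=\omega_{A(H)}$. In this linear range, the formula of Theorem 1.1 holds when $\omega<n/9$ and fails when $\omega\ge2n$. It therefore holds throughout the range if $H$ is a cycle, or if all in- and out-degrees of $H$ are at least 2. For $q$ disjoint arcs we have $\omega=2q^2$, so the order $h^2$ in Theorem 1.1 is best possible.

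**Corollary 1.1.** *Let $n\ge C_0(h^2+q)$.*

*(i) The threshold for being Hamiltonian $H$-linked is $\lceil(3n+3\kappa-4)/8\rceil$.*

*(ii) The threshold for being arbitrary $q$-linked (the case of $q$ disjoint arcs) is $\lceil(3n+3q-4)/8\rceil$. The threshold for having a Hamilton path from every vertex to every other vertex is $\lceil(3n-1)/8\rceil$.*

*(iii) Let $h=q=k$. The threshold for having a Hamilton cycle through any $k$ vertices in any given order is $\lceil(3n-4)/8\rceil$. It is unchanged if the distances along the cycle between consecutive given vertices are prescribed and at least 5. If distance 4 may also be prescribed, it is $\lceil(3n+\lfloor k/2\rfloor-4)/8\rceil$.*

For comparison, [15] gives the bounds $(3n+9q-5)/8$ and $(3n+4)/8$ in (ii), and $(3n+6k-5)/8$ in (iii).

Zhou and Yan also showed that allowing length 3 raises the threshold to at least $13n/32-O(1)$. The correct constant is $3/7$.

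**Corollary 1.2.** *For every $\eta>0$ there is a constant $C$ such that every oriented graph $D$ of order $n\ge C(h+q)$ with $\delta^0(D)\ge(3/7+\eta)n$ is arbitrary $H$-linked even when length 3 is allowed. The constant $3/7$ is best possible.*

The proof of Theorem 1.2 has an extremal and a non-extremal case. The extremal case builds on the four-part structure, the acceptable vertices and the degree sums of [7]. We place the branch vertices in the four parts too, and compute exactly how each subdivision path affects the balance between two of the parts. Only paths of length 4 can fall short of their expected contribution, and this produces $\nu$. Arcs between branch vertices count towards degrees but cannot be used, and this produces $\omega$. In the non-extremal case we combine the pinching operation of [15] with repeated random partitioning.

Theorem 1.2 determines $g$ only asymptotically, which leaves the following question.

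**Problem 1.1.** Determine the threshold exactly when $n\ge C(h+q)$ and $\omega\ge n/9$.

Section 2 contains the lower bounds. Section 3 gives the tools for short paths and partitions. The upper bound is proved in Section 4.

## 2. Notation and Counterexamples

### 2.1 Notation

Paths and cycles are directed, and their length is their number of arcs. The path replacing a loop is a cycle, and a loop contributes 1 to both degrees of its vertex. For vertex sets $X,Y$, possibly overlapping, $a(X,Y)$ counts the arcs with tail in $X$ and head in $Y$. We write $X\to Y$ if all arcs from $X$ to $Y$ are present.

Once an injection $V(H)\to V(D)$ is fixed, we identify $V(H)$ with its image $B$. We write $r=n-N$ for the number of vertices left uncovered. As usual, $[k]=\{1,\dots,k\}$, and $\alpha\ll\beta$ means that $\alpha$ is sufficiently small in terms of $\beta$.

### 2.2 Counterexamples

The first construction refines those of [6, 7, 15].

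**Proposition 2.1.** *Let $1/C\ll\eta\le1$. Let $(P,Q)$ be an $E$-pair attaining $\omega_E$, and let $K\subseteq E$ be a matching of $\nu_E$ critical arcs inside $P\cap Q$. Let $\ell$ be a length function that equals 4 on $K$, with $r\ge0$ and $h+q+r\le n/C$. Then, for some integer $g\ge0$ with $(8-\eta)\omega_E/n-2\le g\le8\omega_E/n$, there is an oriented graph $D$ of order $n$ that is not $(H,\ell)$-linked and satisfies*
$$\delta^0(D)\ge\delta:=\left\lfloor\frac{3N+3\kappa+\nu_E-5+g}{8}\right\rfloor.$$

**Proof.** Let $g=g_1+g_3$, where
$$g_1=\lfloor(8-\eta)|P\setminus Q||Q|/n\rfloor,\qquad g_3=\lfloor(8-\eta)|Q\setminus P||P|/n\rfloor.$$
Let $X$ and $Y$ be the sets of tails and heads of $K$. Partition a set of $n$ vertices into $X,Y,D_1,\dots,D_4$ so that
$$|D_4|=n-2\delta,\qquad|D_2|=|D_4|+\kappa+\nu_E-r-1,\qquad|D_1|=2k+1-g_1,$$
where $k=\delta-|D_2|$. Then every $D_i$ has size $n/4+O(n/C)$, and
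$$|D_3|-(2k+1-g_3)=3N+3\kappa+\nu_E-5+g-8\delta\ge0.$$
Place $P\setminus Q$ in $D_1$, $Q\setminus P$ in $D_3$, $(P\cap Q)\setminus(X\cup Y)$ in $D_4$, and $B\setminus(P\cup Q)$ in $D_2$. Split $D_2$ into $D_2'$ and $D_2''$ with $|D_2'|=\delta-|D_1|-\nu_E$. Define the arcs as follows.

(a) Let $D_1\to D_2\to D_3\to D_4\to D_1$, $D_3\to D_1$ and $D_2'\to D_2''$. Put tournaments that are as regular as possible on $D_2'$ and $D_2''$. Let
$$D_2\cup D_3\to X\to D_1\cup D_4,\qquad D_3\cup D_4\to Y\to D_1\cup D_2.$$

(b) Add all arcs from $P\setminus Q$ to $Q$ and from $P$ to $Q\setminus P$, deleting any opposite arcs.

(c) Let $D_2''\to D_4\setminus B\to D_2'$. Join each vertex of $D_4\cap B$ to all of $D_2$, orienting these arcs so that its out-degree becomes $\delta$.

(d) Put a tournament on $D_1$ in which the vertices of $P\setminus Q$ have out-degree at least $k-|Q|$ and all others have out-degree at least $k$. Put a tournament on $D_3$ in which the vertices of $Q\setminus P$ have in-degree at least $k-|P|$ and all others have in-degree at least $k$.

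To see that the first tournament in (d) exists, apply Hall's theorem to assign pairs to their tails. A set $J\subseteq D_1$ with $|D_1\setminus J|=j$ meets $|J|k-|J|(g_1-j)/2$ pairs of $D_1$. We thus need $|J|(g_1-j)/2\le|J\cap P||Q|$. This is clear for $j\ge g_1$. Otherwise,
$$\frac{|J|(g_1-j)}2\le\frac{|D_1|g_1}{2}-\frac{j|D_1|}{2}\le(|P\setminus Q|-j)|Q|\le|J\cap P||Q|.$$
The same argument applies to $D_3$, with $2k+1-|D_3|\le g_3$ in place of $g_1$.

By (b) and (d), the out-degrees in $D_1$ and the in-degrees in $D_3$ are at least $\delta$. A vertex of $D_4$ has out-degree $\delta$ and total degree $n-|D_4|=2\delta$. All remaining in- and out-degrees are at least $7n/16-O(n/C)$. Hence $\delta^0(D)\ge\delta$.

Suppose that $D$ contains the required subdivision $H^*$. Put
$$S=V(H^*)\cap(D_1\cup D_4\cup X\cup Y),\qquad T=V(H^*)\cap(D_3\cup D_4\cup X\cup Y).$$
Then $S\cap B=P$ and $T\cap B=Q$. Of the $N-h+q$ arcs of $H^*$, exactly $|S|+q-|B^+|$ have their tail in $S$, and exactly $|T|+q-|B^-|$ have their head in $T$. The number of arcs of $H^*$ from $S$ to $T$ is therefore at least
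$$|S|+|T|-N+\kappa\ge(|D_4|+2\nu_E-r)-|D_2|+\kappa=\nu_E+1.\tag{1}$$

No arc of $H^*$ lies inside $B$, so each of these arcs goes from $X$ to $D_4$ or from $D_4$ to $Y$. Since the arcs of $K$ are critical, each is the first or last arc of a path replacing an arc of $K$. By (1), one such path $uxzyv$ has $x,y\in D_4\setminus B$. But $x$ and $y$ have the same in- and out-neighbours, so the path $xzy$ cannot exist. ∎

**Remark 2.1.** Take $E=\emptyset$, $(P,Q)=(B^+,B^-)$ and $r=g_1=g_3=0$, and omit (b). There are then no arcs from $S$ to $T$, so (1) excludes every spanning subdivision, whatever its lengths. This gives the lower bound in Corollary 1.1(i).

**Proposition 2.2.** *For $n=14m+2$ there is an oriented graph $D$ of order $n$ with $\delta^0(D)\ge3n/7-2$ and with two vertices $u,v$ joined by no $(u,v)$-path of length 3.*

**Proof.** Take $|D_1|=|D_2|=|D_3|=4m$ and $|D_4|=2m$, and split $D_2$ into halves $D_2',D_2''$. Put tournaments that are as regular as possible on $D_1,D_2,D_3$. Let $D_1\to D_2\to D_3\to D_4\to D_1$, $D_3\to D_1$ and $D_2''\to D_4\to D_2'$. Add $u,v$ with $D_2\cup D_3\to u\to D_1\cup D_4$ and $D_3\cup D_4\to v\to D_1\cup D_2$. Then $\delta^0(D)\ge6m-1$, and no arc goes from $N^+(u)$ to $N^-(v)$. ∎

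## 3. Preliminaries

### 3.1 Short paths with prescribed length

Part (i) of the next lemma is essentially [15, Lemma 3.1]. We give a condensed form of that argument.

**Lemma 3.1.** *Let $G$ be an oriented graph of order $m$, let $X,Y\subseteq V(G)$, and put $d=\min\{\delta^0(G),|X|,|Y|\}$.*

*(i) If $d>m/3$, then there is a path of length 2 from $X$ to $Y$.*

*(ii) If $d>3m/7$, then there is an arc from $X$ to $Y$.*

**Proof.** We may assume $|X|=|Y|=d$. In both cases, every independent set has size at most $m-2d<d$.

(i) Suppose there is no such path. The set $X'$ of vertices of $X$ with an in-neighbour in $X$ is nonempty, and all its out-neighbours in $X\cup Y$ lie in $X'\setminus Y$. Hence some $x\in X'$ has at most $|X\setminus Y|/2$ out-neighbours in $X\cup Y$: average over $X'\setminus Y$, or take any $x\in X'$ if that set is empty. Likewise, some $y\in Y$ has at most $|Y\setminus X|/2$ in-neighbours in $X\cup Y$. Since $N^+(x)\cap N^-(y)=\emptyset$,
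$$m\ge|X\cup Y|+2d-\tfrac12(|X\setminus Y|+|Y\setminus X|)=3d,$$
a contradiction.

(ii) If there is no such arc, then $c=|X\cap Y|\le m-2d$. Averaging out-degrees over $X\setminus Y$ gives $d\le(d-c)/2+m-2d+c$. Thus $5d\le2m+c\le3m-2d$, a contradiction. ∎

### 3.2 Partitioning tools

Repeated random splitting was used to preserve degrees in [1, 8, 11]. We need it to preserve the absence of large sparse pairs as well. For this we use the weak regularity lemma of Frieze and Kannan, applied to the adjacency matrix.

**Lemma 3.2** ([3]). *For every $\zeta>0$ there is an integer $k$ such that every digraph on a set $V$ of $m$ vertices has a partition $R_1,\dots,R_k$ (empty parts allowed) and a function $d:V^2\to[0,1]$, constant on each $R_i\times R_j$, with*
$$\Big|a(S,T)-\sum_{S\times T}d\Big|\le\zeta m^2\quad\text{for all }S,T\subseteq V.$$

**Lemma 3.3.** *For every $\xi>0$ there is an integer $L$ such that the following holds. Let $G$ be an oriented graph of order $m=\sum_{i\in J}m_i$, where all $m_i\ge L$, and let $X_i,Y_i\subseteq V(G)$ for $i\in J$. Then $V(G)$ has a partition into sets $W_i$ of sizes $m_i$ such that, for each $i$:*

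*(i) $\delta^0(G[W_i])/m_i\ge\delta^0(G)/m-\xi$;*

*(ii) $|X_i\cap W_i|/m_i\ge|X_i|/m-\xi$, and likewise for $Y_i$;*

*(iii) for all $S,T\subseteq W_i$ there are $S',T'\subseteq V(G)$ with*
$$\frac{|S'|}m\ge\frac{|S|}{m_i}-\xi,\qquad\frac{|T'|}m\ge\frac{|T|}{m_i}-\xi,\qquad\frac{a(S',T')}{m^2}\le\frac{a(S,T)}{m_i^2}+\xi.$$

**Proof.** Choose $\zeta$ with $(5\zeta)^{1/4}+2\zeta\le\xi$, apply Lemma 3.2, and let $1/L\ll\zeta,1/k$. Let $\beta$ be the adjacency matrix of $G$ minus $d$. For $W\subseteq V(G)$, let $\Gamma(W)$ be the average of
$$\beta(x,y)\beta(x,y')\beta(x',y)\beta(x',y')$$
over $W^4$. Fixing $x',y'$ and splitting $\beta(\cdot,y')$ and $\beta(x',\cdot)$ into positive and negative parts gives $\Gamma(V(G))\le4\zeta$. Two applications of the Cauchy–Schwarz inequality give the standard bound
$$\Big|\sum_{S\times T}\beta\Big|\le\Gamma(W)^{1/4}|W|^2\qquad(S,T\subseteq W).\tag{2}$$

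We split $V(G)$ and $J$ recursively. Suppose $|W|=\sum_{i\in J'}m_i$ with $|J'|\ge2$. Divide $J'$ into two classes, each of which is a singleton or has total size at most $2|W|/3$. To do so, separate an index with $m_i\ge|W|/3$ if there is one, and otherwise collect indices until their total size first reaches $|W|/3$. Split $W$ uniformly at random into two sets of the corresponding sizes.

For either resulting set $W'$, of size $p$, we track $\Gamma$ and the densities of the following sets: all $R_j$, the sets $X_i,Y_i$ for the indices assigned to $W'$, and $N^\pm(x)$ for $x\in W'$. For the last kind we condition on $x\in W'$. Each quantity has expectation within $12/p$ of its value on $W$, and changes by at most $8/p$ when one element of $W'$ is replaced. By Azuma's inequality, it differs from its value on $W$ by more than $2p^{-1/3}$ with probability at most $2\exp(-p^{1/3}/128)$. The expected number of failures in $W'$ is at most $2(1+k+4p)\exp(-p^{1/3}/128)<1/2$. So some split has no failure in either set.

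Along the chain from $V(G)$ to $W_i$, the size drops by a factor of at least $3/2$ at every step except possibly the last. The errors therefore sum to at most $20L^{-1/3}\le\zeta/k$. This gives (i), (ii) and $\Gamma(W_i)\le5\zeta$.

For (iii), choose $S'$ with $|S'\cap R_j|=\min\{|R_j|,\lfloor|S\cap R_j|m/m_i\rfloor\}$ for all $j$, and choose $T'$ in the same way. Each loses at most $2\zeta$ in relative size, and $m^{-2}\sum_{S'\times T'}d\le m_i^{-2}\sum_{S\times T}d$. Now apply Lemma 3.2 and (2). ∎

## 4. Proof of Theorems 1.1 and 1.2

### 4.1 Preliminaries

All our upper bounds follow from the next statement.

**Theorem 4.1.** *Let $1/C\ll\eta\le1$. Let $\ell$ be a length function with $r\ge0$ and $h+q+r\le n/C$, and let $\ell^{-1}(4)\subseteq E\subseteq A(H)$. An oriented graph $D$ of order $n$ is $(H,\ell)$-linked if*
$$8\delta^0(D)>3N+3\kappa+\nu_E-5+(8+\eta)\omega_E/n.\tag{3}$$

**Deduction of the results in Section 1.** Theorem 4.1 and Proposition 2.1 give Theorem 1.2(ii).

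For the lower bound in Theorem 1.2(i), note that some arc of $H$ lies outside $K$, because the tail of a critical arc has an in-arc. Give all other arcs length 4, and choose the length of this arc so that $N=n$.

For the upper bound, suppose that (3) holds with $n$ in place of $N$ and $E=A(H)$. Theorem 4.1 applies directly if $r\le5$. If $r\ge6$, add to $H$ a new vertex with a loop of length $r-1$, and map it to any vertex outside $B$. Now $N=n-1$, the parameters $\kappa$ and $\nu_E$ are unchanged, and $\omega_E$ grows by at most $4(h+1)$. So (3) still holds.

Theorem 1.1 follows by taking $\eta=1$, since then $9\omega/n<1$. The upper bound in Corollary 1.1(i) follows from Theorem 1.2(ii) with $N=n$ and all lengths at least 5. For the rest of that corollary, $q$ disjoint arcs have $(\kappa,\nu)=(q,0)$, and a $k$-cycle has $(\kappa,\nu)=(0,\lfloor k/2\rfloor)$.

For Corollary 1.2, embed the paths of length 3 one at a time, applying Lemma 3.1(ii) to the unused vertices. Regard their interior vertices as new isolated vertices of $H$, and apply Theorem 1.2(i) to any remaining arcs. Proposition 2.2 shows sharpness. ∎

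We turn to Theorem 4.1. Vertex sets $S,T$ form a **$\mu$-sparse pair** if
$$|S|,|T|\ge n/3,\qquad|S|+|T|\ge(1-\mu)n,\qquad a(S,T)\le\mu n^2.$$
The partition **induced** by $(S,T)$ is $(S\setminus T,\ V(D)\setminus(S\cup T),\ T\setminus S,\ S\cap T)$.

Let $(D_1,\dots,D_4)$ be a partition of $V(D)$, with indices modulo 4. Put $1^*=1$, $2^*=4$, $3^*=3$ and $4^*=2$. A vertex is **$i$-circular** if it has at least $0.24n$ out-neighbours in $D_{i+1}$ and at least $0.24n$ in-neighbours in $D_{i-1}$. It is **$i$-mixed** if it has at least $0.12n$ out-neighbours and at least $0.12n$ in-neighbours in $D_{i^*}$.

**Definition 4.1.** The partition is **$\varepsilon$-extremal** if

- $\big||D_i|-n/4\big|\le\varepsilon n$ for all $i$;
- $a(D_1\cup D_4,D_3\cup D_4)\le\varepsilon^2n^2$;
- with at most $\varepsilon n$ exceptions in total, each vertex of $D_i$ is $i$-circular and, if $i\ne2$, also $i$-mixed.

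Such a partition is **symmetric** if its **rotation** $(D_3,D_4,D_1,D_2)$ is also $\varepsilon$-extremal. It is **lopsided** if $a(D_2\cup D_3,D_1\cup D_2)\ge30\varepsilon n^2$.

The next lemma is a form of the stability argument in [7].

**Lemma 4.1.** *For every $\varepsilon>0$ there is $\mu=\mu(\varepsilon)\in(0,\varepsilon]$ such that, in a sufficiently large oriented graph $D$ with $\delta^0(D)\ge(3/8-\mu)n$, every $\mu$-sparse pair $(S,T)$ induces an $\varepsilon$-extremal partition.*

**Proof.** Write $x_i=|D_i|/n$, and let $o(1)$ refer to $\mu,1/n\to0$. Summing out-degrees over $S$ and in-degrees over $T$ gives $|S|,|T|\le(5/8+o(1))n$. Hence $|S|,|T|\ge(3/8-o(1))n$. Also
$$|S|\delta^0(D)\le|S|^2/2+|S||D_2|+\mu n^2,$$
so $x_2\ge1/16-o(1)$. Since $x_4\ge x_2-\mu$, summing total degrees over $D_4$ gives $x_4\le1/4+o(1)$. Thus $x_1,x_3\ge1/8-o(1)$.

Summing out-degrees over $D_1$ and in-degrees over $D_3$ now gives
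$$x_1/2+x_2\ge3/8-o(1),\qquad x_3/2+x_2\ge3/8-o(1).$$
Adding these, we get $3x_2-x_4\ge1/2-o(1)$. It follows that $x_2$ and $x_4$, and then $x_1$ and $x_3$, are all $1/4+o(1)$.

The degree sums over $D_1,D_3,D_4$ are therefore tight up to $o(n^2)$. So, apart from $o(n^2)$ pairs, $D_1$ and $D_3$ span tournaments and $D_i\to D_{i+1}$ for all $i$. Almost all vertices of $S$ have $o(n)$ out-neighbours in $T$, and almost all vertices of $T$ have $o(n)$ in-neighbours in $S$. Hence almost all vertices of $D_4$ are 4-mixed.

Similarly, almost all vertices of $D_1$ have at least $n/8-o(n)$ out-neighbours in $D_1$. The average is at most $n/8+o(n)$, so almost all of them have $n/8+o(n)$ out-neighbours and $n/8+o(n)$ in-neighbours there. The set $D_3$ is treated in the same way. ∎

A digraph of order $p$ is a **robust $(\alpha,\tau)$-outexpander** if, for every set $S$ with $\tau p\le|S|\le(1-\tau)p$, at least $|S|+\alpha p$ vertices have at least $\alpha p$ in-neighbours in $S$.

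**Lemma 4.2** (Kühn, Osthus and Treglown [10]). *Let $1/p\ll\alpha\le\tau\ll1$. Every robust $(\alpha,\tau)$-outexpander of order $p$ with minimum semi-degree at least $p/3$ has a Hamilton cycle.*

**Parameters selection.** Let $\gamma=10^{-4}$ and $\varepsilon_0\ll\gamma,\eta$. With the function of Lemma 4.1, put $\varepsilon_1=\mu(\varepsilon_0)/30$ and $\mu=\mu(\varepsilon_1)$. Finally, let $1/C\ll\mu$.

Let $\delta$ be the least integer for which $8\delta$ exceeds the right side of (3). Then $\delta^0(D)\ge\delta$ and $|\delta-3n/8|\le\mu n$.

A $\mu$-sparse pair induces an $\varepsilon_1$-extremal partition. If this partition is not lopsided, then $(D_2\cup D_3,D_1\cup D_2)$ is a $\mu(\varepsilon_0)$-sparse pair that induces the rotation. In that case the partition is $\varepsilon_0$-extremal and symmetric. So Theorem 4.1 follows from Lemmas 4.3 and 4.4 below, in which we keep its hypotheses and fix the injection.

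### 4.2 Extremal case

**Lemma 4.3.** *Let $\varepsilon\in\{\varepsilon_0,\varepsilon_1\}$. If $D$ has an $\varepsilon$-extremal partition that is symmetric or lopsided, then $D$ contains the required subdivision.*

**Overview of Lemma 4.3.** Claims 4.1 and 4.2 supply short paths between branch vertices. We then define a plan, which records how these paths and the exceptional vertices will be used. Claim 4.3 completes any plan that leaves equally many vertices in $D_2$ and $D_4$. Claim 4.4 shows that a shortage in $D_2$ can be repaired, and is the only step that needs the exact bound (3).

**Proof of Lemma 4.3.** Let $U_i$ be the set of vertices outside $B$ that are $i$-circular and $i$-mixed. In the lopsided case, drop the mixed condition for $i=2$. The sets $U_i$ are disjoint, since a vertex in two of them would have at least $0.36n$ neighbours in one part.

Let $Z$ consist of $B$, all sets $D_i\setminus U_i$, and all vertices incident with at least $\gamma n$ arcs from $D_1\cup D_4$ to $D_3\cup D_4$. In the symmetric case, also include all vertices incident with at least $\gamma n$ arcs from $D_2\cup D_3$ to $D_1\cup D_2$. Then $|Z|\le4\varepsilon n$ and $U_i\setminus Z=D_i\setminus Z$. Moreover:

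$(\ast)$ For $x\in U_i$, all but at most $0.011n$ vertices of $U_{i+1}$ are out-neighbours of $x$, and all but at most $0.011n$ vertices of $U_{i-1}$ are in-neighbours of $x$.

For any vertex $x$, put
$$O(x)=\{i:|N^+(x)\cap D_i|\ge\gamma n\},\qquad I(x)=\{i:|N^-(x)\cap D_i|\ge\gamma n\}.$$
Both sets have at least two elements. If $|O(x)|=2$, then $x$ has at least $0.18n$ out-neighbours in one of these two parts, and similarly for $I(x)$.

Reversing all arcs of $D$ and $H$ and exchanging $D_1$ with $D_3$ preserves this setting. We call the statements obtained in this way **dual**. In the symmetric case, rotation also preserves the setting.

Let $s,t:[4]\to\{0,1\}$ be the indicator functions of $\{1,4\}$ and $\{3,4\}$. The **weight** of $i$ is $w(i)=1-s(i)-t(i)$, so $w(2)=1$, $w(4)=-1$ and $w(1)=w(3)=0$. Every word $i_1\cdots i_m$ over $[4]$ satisfies
$$\sum_{j=1}^mw(i_j)=1-t(i_1)-s(i_m)-\sum_{j=1}^{m-1}\big(s(i_j)+t(i_{j+1})-1\big).\tag{4}$$
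A step $ij$ is **regular** if $s(i)+t(j)=1$, that is, if $j\in\{i+1,i^*\}$. It is **cyclic** if $j=i+1$. A path $x_1\cdots x_m$ with $x_j\in U_{i_j}$ for all $j$ **realizes** the word $i_1\cdots i_m$, and is **regular** if all steps of that word are regular.

Call a set $F$ **small** if $|F|\le\gamma n/2$. While avoiding $F\cup Z$, we have at least $0.11n$ ways to extend a short path forwards by any regular step other than $24$. We have as many ways to extend it backwards by any regular step other than $42$.

**Claim 4.1.** *Let $F$ be small, let $2\le k\le18$, and let $x\in U_i$ and $y\in U_j$ be distinct, with $(i,j)\ne(2,2)$. If $k=2$, assume also that $i\ne j$ and, in the lopsided case, that $(i,j)\notin\{(2,1),(3,2)\}$. Then there is a regular $(x,y)$-path of length $k$ with interior outside $F\cup Z$. If $k\ge7$, it can be chosen to use all four cyclic steps.*

**Proof.** Start with the word from $i$ to $j$ in the list
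$$112,\ 233,\ 334,\ 411,\ 123,\ 234,\ 341,\ 412,\ 124,\ 423,$$
$$1241,\ 3423,\ 4124,\ 2341,\ 3412.$$
If $k\ge7$, replace a letter 1 by $12341$ or a letter 3 by $34123$. Then repeat a letter 1 or 3 until there are $k$ steps.

The resulting word has a cyclic step with no $24$ before it and no $42$ after it. Build the path forwards from $x$ and backwards from $y$ towards this step. The last vertex to be chosen has at least $0.11n$ candidates, and by $(\ast)$ the cyclic step excludes at most $0.011n$ of them.

In the symmetric case, the pairs $(2,1)$ and $(3,2)$ with $k=2$ follow from $(4,3)$ and $(1,4)$ by rotation. ∎

Put $\ell'(e)=\ell(e)$ if $\ell(e)\le8$. Otherwise, choose $\ell'(e)\in\{9,\dots,20\}$ congruent to $\ell(e)$ modulo 12. A **route** for $e=uv$ is a $(u,v)$-path of length $\ell'(e)$ whose interior is a regular path, using all four cyclic steps if $\ell'(e)\ge9$. If the interior realizes $i_1\cdots i_m$, the **value** of the route is $t(i_1)+s(i_m)$. By (4), the weight of the interior is 1 minus the value.

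A value is **available** for $e$ if, for every small $F$, some route of that value has its interior outside $F\cup Z$. It is **available with anchor $y$** if, for every small $F$, some route of that value has $y$ as an interior vertex and all its other interior vertices outside $F\cup Z$.

Let $\sigma^+(x)=1$ if $O(x)$ meets $\{3,4\}$, and let $\sigma^-(x)=1$ if $I(x)$ meets $\{1,4\}$. Otherwise these numbers are 0. Put
$$X=\{u\in B^+:O(u)\cap\{3,4\}=\{4\}\},\qquad Y=\{v\in B^-:I(v)\cap\{1,4\}=\{4\}\}.$$
An arc $e=uv$ of $H$ is **blocked** if $u\in X$, $v\in Y$ and $\ell(e)=4$. It is **loose** if it is not blocked, but $u\in X$ or $v\in Y$.

**Claim 4.2.** *Let $e=uv$ be an arc of $H$.*

*(i) If $y\in U_3\cup U_4$ is an out-neighbour of $u$, then $1+\sigma^-(v)$ is available with anchor $y$, except possibly when $y\in U_4$, $v\in Y$ and $\ell(e)=4$.*

*(ii) If $e$ is not blocked, then $\sigma^+(u)+\sigma^-(v)$ is available. If $e$ is blocked, then 1 is available.*

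*(iii) In the symmetric case, if $O(u)$ meets both $\{1,2\}$ and $\{3,4\}$, and $I(v)$ meets both $\{1,4\}$ and $\{2,3\}$, then 1 is available.*

**Proof.** (i) If $\sigma^-(v)=1$, choose $j\in I(v)\cap\{1,4\}$, with $j=1$ if possible. Outside the stated exception, Claim 4.1 joins $y$ to an in-neighbour of $v$ in $D_j\setminus(F\cup Z)$.

If $\sigma^-(v)=0$, then $I(v)=\{2,3\}$, and the same argument with $j=2$ works unless $y\in U_3$ and $\ell(e)=4$. In that case $v$ has at least $0.18n$ in-neighbours in $D_2$ or in $D_3$. Accordingly, realize $342$ or $333$ forwards from $y$. The last vertex can be chosen in $N^-(v)$, because $0.11n+0.18n$ exceeds the size of a part.

(ii) Suppose $e$ is not blocked. If $\sigma^+(u)=1$, apply (i) to an out-neighbour of $u$ outside $F\cup Z$, taken in $D_3$ if $u\notin X$ and in $D_4$ otherwise. The case $\sigma^-(v)=1$ is dual. If both numbers are 0, use Claim 4.1 with $(i,j)=(1,2)$. If $e$ is blocked, then $O(u)$ contains 1 or 2, and we use $(i,j)=(1,4)$ or $(2,4)$.

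(iii) Claim 4.1 applies if there are distinct $i\in O(u)$ and $j\in I(v)$ with $t(i)+s(j)=1$. Otherwise $O(u)=I(v)=\{1,3\}$. If $\ell(e)\ge5$, use $(i,j)=(1,1)$. If $\ell(e)=4$, choose $i\in\{1,3\}$ such that $u$ has at least $0.18n$ out-neighbours in $D_i$. Realize $iii$ backwards from an in-neighbour of $v$. As in (i), the initial vertex can be chosen in $N^+(u)$. ∎

A **plan** consists of the following data.

- A label $c(x)\in[4]$ for each $x\notin B$, equal to $i$ on $D_i\setminus Z$. The label must be **acceptable**: there are $i\in I(x)$ and $j\in O(x)$ such that the steps $i\,c(x)$ and $c(x)\,j$ are regular.
- A matching $M$ in $D-B$ with at most $11\varepsilon n$ arcs.
- For each $e\in A(H)$, a value $\operatorname{val}(e)$ that is available, possibly with an anchor. The anchors are distinct and outside $V(M)$, and each anchor $y$ lies in $U_{c(y)}$.
- An integer $\rho$ with $|\rho|\le r$.

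The **surplus** of the plan is
$$\Delta=\sum_{x\notin B}w(c(x))+\sum_{e\in A(H)}(\operatorname{val}(e)-1)+\sum_{xy\in M}\big(s(c(x))+t(c(y))-1\big)+\rho.$$
If $M$ is empty, then $|\Delta|\le2\varepsilon n+2|Z|+q+r\le11\varepsilon n$.

**Claim 4.3.** *If some plan has surplus 0, then the required subdivision exists.*

**Proof.** Reserve the anchors and $V(M)$, and choose internally disjoint routes of the planned values. A **block** is a path on 12 vertices from $U_1$ to $U_4$. We cover all but $r$ of the vertices outside $B$ and the routes by disjoint blocks, and then insert the blocks into the routes.

*Exceptional vertices.* Consider each arc of $M$, and each vertex of $Z\setminus B$ that is neither an anchor nor in $V(M)$. By acceptability, it extends by one regular step at each end to unused vertices outside $Z$. Continue by cyclic steps backwards to $U_1$ and forwards to $U_4$. This gives a path on at most 10 vertices, which we extend backwards inside $U_1$ to a block.

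By (4), the labels on the block of $xy\in M$ have total weight $1-s(c(x))-t(c(y))$. The other blocks have weight 0. Next, discard $r$ unused vertices outside $Z$ of total weight $-\rho$. So far at most $200\varepsilon n$ vertices have been used, so all these choices are possible.

*Equalizing the parts.* The remaining vertices lie outside $Z$. Let $n_i$ of them lie in $D_i$. Then $n_2-n_4=\Delta=0$, and $\sum_in_i=\sum_e(\ell(e)-\ell'(e))$ is divisible by 12. Hence the two coordinates of $(n_1-n_2,n_3-n_2)$ have sum divisible by 4. Removing a block that realizes
$$111112341234,\quad124124124124,\quad112412341234\quad\text{or}\quad123423341234$$
preserves $n_2=n_4$ and subtracts $(4,0)$, $(0,-4)$, $(1,-1)$ or $(-1,1)$ from this vector, respectively. None of these words contains both $24$ and $42$, so each can be realized greedily. Use the first two kinds to make the sum of the coordinates zero, and then the last two to make the vector zero. This takes $O(\varepsilon n)$ blocks.

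The four remaining parts now have the same size, which is divisible by 3. Split each into three equal sets, of size at least $0.08n$, and order the twelve sets according to $123412341234$. By $(\ast)$ and Hall's theorem, consecutive sets are joined by perfect matchings. These partition the remaining vertices into blocks.

*Inserting the blocks.* For each $e$ with $\ell(e)>\ell'(e)$, replace an arc from $U_4$ to $U_1$ on its route by $(\ell(e)-\ell'(e))/12$ consecutive slots. There are as many slots as blocks, and at least $0.08n$ of each. We finish with a swapping argument in the style of Sauer and Spencer [12]. Assign the blocks to the slots so that as few of the required connecting arcs as possible are missing.

Suppose that a connecting arc is missing at some slot. By $(\ast)$, at most $0.022n$ blocks fail to fit this slot, and its present block fails to fit at most $0.022n$ slots. So there is another slot, not adjacent to it, such that both blocks fit after an exchange. This contradicts minimality. Hence no arc is missing, and we have the required subdivision. ∎

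We now define the **standard plan**. Put
$$S=\{x:\sigma^+(x)=0\}\setminus(B\setminus B^+),\qquad T=\{x:\sigma^-(x)=0\}\setminus(B\setminus B^-),$$
and let $(V_1,\dots,V_4)$ be the partition induced by $(S,T)$. By the choice of $Z$, we have $V_i\setminus Z=D_i\setminus Z$. Give the vertices of $V_i\setminus B$ the label $i$, which is acceptable by the definition of $\sigma^\pm$. Take the values from Claim 4.2(ii), with no anchors, and let $M=\emptyset$ and $\rho=r$. Let $\Delta_0$ be the surplus of this plan.

**Claim 4.4.** *If $\Delta_0\le0$, then some plan has surplus 0.*

**Proof.** Suppose not. Note that $X\subseteq V_2\cup V_3$ and $Y\subseteq V_1\cup V_2$. Put
$$P=B\cap(S\cup X),\qquad Q=B\cap(T\cup Y).$$
Let $b$ and $\lambda$ be the numbers of blocked and loose arcs, and define
$$\Sigma=\sum_{u\in X}(d_H^+(u)-1)+\sum_{v\in Y}(d_H^-(v)-1),$$
$$\theta=\sum_{u\in B^+\setminus P}(d_H^+(u)-1)+\sum_{v\in B^-\setminus Q}(d_H^-(v)-1).$$
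In the standard plan, the labels have total weight $|V_2|-|V_4|-h+|B\cap S|+|B\cap T|$. The values sum to $\sum_{u\in B^+\setminus S}d_H^+(u)+\sum_{v\in B^-\setminus T}d_H^-(v)-b$. Therefore
$$\Delta_0=|V_2|-|V_4|-\kappa+r-b+\Sigma+\theta.\tag{5}$$

*Step 1: blocked arcs.* Put $p(x)=2$ for $x\in V_2$ and $p(x)=1$ otherwise, and let $\Pi=\sum_{u\in X}p(u)+\sum_{v\in Y}p(v)$. Let each $u\in X$ share the charge $3(d_H^+(u)-1)+p(u)$ equally among its out-arcs in $H$. Dually, let each $v\in Y$ share $3(d_H^-(v)-1)+p(v)$ among its in-arcs.

A share equals 1 if the relevant degree and $p$ both equal 1, and is at least 2 otherwise. So a loose arc receives at least 1. A blocked arc $uv$ receives at least 3, unless
$$d_H^+(u)=d_H^-(v)=1,\qquad u\in X\cap V_3,\qquad v\in Y\cap V_1,$$
in which case it receives 2. These exceptional arcs form a matching inside $P\cap Q$. They have length 4, so they lie in $E$. They are critical, since $u\in B\cap T\subseteq B^-$ and $v\in B\cap S\subseteq B^+$. Their number $\nu_0$ is thus at most $\nu_E$, and
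$$3\Sigma+\Pi\ge3b-\nu_0+\lambda.\tag{6}$$

By augmenting paths, some matching of $\nu_E$ critical arcs in $E$ covers all ends of the exceptional arcs. Hence $(P,Q)$ can be enlarged to an $E$-pair by changing the membership of at most $\theta+2(\nu_E-\nu_0)$ vertices. Each change alters $\pi$ by at most $4h$, so
$$\pi(P,Q)\le\omega_E+8h(\theta+\nu_E-\nu_0).\tag{7}$$

*Step 2: arcs that raise the surplus.* Put $A_1=V_1\setminus Y$, $A_3=V_3\setminus X$ and $A_4=V_4\setminus B$. An arc of $D$ is **extra** if it goes from $A_1$ to $T\cup Y$, or goes from $S\cup X$ to $A_3$, or lies inside $V_4$ but not inside $B$.

A vertex of $S$ has at most $3\gamma n$ out-neighbours in $T\cup Y$, and a vertex of $X$ has at most $3\gamma n$ out-neighbours in $A_3$. With the dual bounds, this shows that each vertex meets at most $6\gamma n$ extra arcs.

A vertex is **defective** if it lies in $V_i\setminus(B\cup U_i)$ for some $i\in\{1,3,4\}$. Let $z$ be the number of defective vertices. An extra arc is **usable** unless it lies inside $B$, joins a vertex of $B$ and a defective vertex, or meets an end of a loose arc. Every usable arc can raise the surplus by exactly 1, as follows.

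- If it has no end in $B$, it goes from $S$ to $T$. Add it to $M$.
- Suppose it is $uy$ with $u\in B$. Then $u\in P\subseteq B^+$, and $y\in V_i\cap U_i$ for some $i\in\{3,4\}$. Associate with it an arc $e=uv$ of $H$, which is not loose. If $u\in S$, then $v\notin Y$ and $\operatorname{val}(e)=\sigma^-(v)$. If $u\in X$, then $e$ is blocked, $y\in U_3$, and again $\operatorname{val}(e)=\sigma^-(v)$. In both cases, Claim 4.2(i) lets us raise $\operatorname{val}(e)$ by 1, with anchor $y$.
- The case of a head in $B$ is dual.

Take a maximal family of disjoint usable arcs in which no arc of $H$ is associated twice, and let $m$ be its size. The corresponding changes can be made simultaneously. If $m\ge-\Delta_0$, then making $-\Delta_0\le11\varepsilon n$ of them gives a plan of surplus 0. So $\Delta_0+m\le-1$, and (5) and (6) give
$$3(|V_2|-|V_4|)-\Pi\le3\kappa-3r-3+\nu_0-\lambda-3m-3\theta.\tag{8}$$

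By maximality, every usable arc meets an end of a chosen arc or of its associated arc. There are at most $3m$ such ends. Hence the number $R$ of extra arcs not inside $B$ satisfies
$$R\le hz+12\gamma n\lambda+18\gamma nm.\tag{9}$$

*Step 3: degree sums.* For $x\in A_1$, let $\bar d(x)$ be the number of other vertices of $A_1$ not adjacent to $x$, and put
$$\phi(x)=(d_D^+(x)-\delta)+\tfrac12\bar d(x)+|(V_2\setminus Y)\setminus N^+(x)|.$$
Define $\phi$ dually on $A_3$. Let $\psi$ be the number of non-adjacent pairs between $A_4$ and $V(D)\setminus V_4$, and let $\psi(x)$ count those containing $x$. Let $R_4$ be the number of extra arcs inside $V_4$. Summing degrees gives
$$\begin{aligned}
\delta|A_1|+\sum_{A_1}\phi&=\binom{|A_1|}2+|A_1||V_2\setminus Y|+a(A_1,T\cup Y),\\
\delta|A_3|+\sum_{A_3}\phi&=\binom{|A_3|}2+|A_3||V_2\setminus X|+a(S\cup X,A_3),\\
2\delta|A_4|+\psi&\le|A_4|(n-|V_4|)+2R_4.
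\end{aligned}\tag{10}$$

Each defective vertex contributes to the left sides of (10). Indeed, suppose that $x\in V_1\setminus B$ has $\phi(x)+\psi(x)<n/1000$. Then $x$ has at least $0.248n$ out-neighbours in $V_2$. It has at most $3\gamma n$ out-neighbours in $V_4$, and so at least $0.248n$ in-neighbours there. In $A_1$ it has at least $\delta-|V_2|-3\gamma n\ge0.124n$ out-neighbours, and at least
$$|A_1|-1-(\delta-|V_2\setminus Y|)-2\phi(x)\ge0.122n$$
in-neighbours. Thus $x\in U_1$. The argument for $V_3$ is dual.

Similarly, suppose that $x\in A_4$ has $\psi(x)<n/1000$. Then $x$ has at least $0.248n$ out-neighbours in $V_1$ and as many in-neighbours in $V_3$. By the degree bound, it has at least $0.124n$ neighbours of each kind in $V_2$. Thus $x\in U_4$. Altogether,
$$\frac{zn}{1000}\le\sum_{A_1\cup A_3}\phi+2\psi.$$

Multiply the lines of (10) by $2/|A_1|$, $2/|A_3|$ and $2/|A_4|$, respectively, and add. These factors lie between $2/n$ and $(8+\eta)/n$. In the sum $a(A_1,T\cup Y)+a(S\cup X,A_3)+2R_4$, the arcs inside $B$ contribute at most $\pi(P,Q)$, and every other extra arc contributes at most 2. We obtain
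$$8\delta+\frac z{1000}\le3n+3(|V_2|-|V_4|)-\Pi-2+\frac{8+\eta}n\big(\pi(P,Q)+2R\big).$$
Now substitute (7), (8) and (9), and use $8+\eta\le9$ in the error terms:
$$\begin{aligned}
8\delta\le{}&3N+3\kappa+\nu_E-5+(8+\eta)\frac{\omega_E}n-\Big(1-\frac{72h}n\Big)(\theta+\nu_E-\nu_0)\\
&-(1-216\gamma)\lambda-(3-324\gamma)m-\Big(\frac1{1000}-\frac{18h}n\Big)z.
\end{aligned}$$
The last four subtracted terms are non-negative. This contradicts the definition of $\delta$. ∎

By Claims 4.3 and 4.4, it remains to find a plan of surplus 0 when $\Delta_0>0$.

Suppose first that the partition is lopsided. Any set of at most $26\varepsilon n$ vertices meets fewer than $30\varepsilon n^2$ arcs. So we can greedily choose $\Delta_0\le11\varepsilon n$ disjoint arcs from $(D_2\cup D_3)\setminus Z$ to $(D_1\cup D_2)\setminus Z$. Adding them to $M$ lowers the surplus of the standard plan to 0.

Suppose now that the partition is symmetric. Rotation replaces $s,t$ by $1-s,1-t$, and each value by 2 minus that value. If we also negate $\rho$, it takes plans to plans and negates the surplus. By Claim 4.4, we may therefore assume that the standard plan of the rotation also has positive surplus. Read in the original partition, it has negative surplus.

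We pass from one of these two plans to the other by changes that alter the surplus by at most 1.

- Change each label by first changing $s(c(x))$ and then $t(c(x))$. Acceptability imposes separate conditions on these two numbers, so the intermediate label is acceptable.
- Change $\rho$ in unit steps.
- Change the values one at a time. If $uv$ has value 0 in the original standard plan, then $O(u)=\{1,2\}$ and $I(v)=\{2,3\}$, so its value in the other plan is at most 1. Hence a difference of 2 occurs only if $uv$ has value 2 in each standard plan, read in its own partition. Then Claim 4.2(iii) supplies the intermediate value 1.

Some plan along the way has surplus 0. This proves Lemma 4.3. ∎

### 4.3 Non-extremal case

**Lemma 4.4.** *If $D$ has no $\mu$-sparse pair, then $D$ contains the required subdivision.*

**Proof.** Fix $\tau$ as in Lemma 4.2, and choose $1/C\ll1/L\ll\alpha\ll\mu,\tau$.

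First embed the arcs $e=uv$ with $\ell(e)\le L$, one at a time. Take a path of length $\ell(e)-4$ from $u$ through unused vertices, ending at a vertex $u'$. Apply Lemma 3.1(i) among the unused vertices, with the out-neighbours of $u'$ and the in-neighbours of $v$. This completes a $(u,v)$-path of length $\ell(e)$.

Then discard $r$ unused vertices. Including $B$, at most $Ln/C$ vertices have been removed. Apply Lemma 3.3 to the remaining oriented graph with $\xi=\mu/10$. For each remaining arc $e=uv$, use the size $\ell(e)-1$ and the remaining parts of $N^+(u)$ and $N^-(v)$. Let $W_e$ be the resulting set.

Following the pinching idea of [15], form a digraph $G_e$ by adding to $D[W_e]$ a new vertex with out-neighbourhood $N^+(u)\cap W_e$ and in-neighbourhood $N^-(v)\cap W_e$. It has order $p=\ell(e)$, and $\delta^0(G_e)\ge0.36p$ by Lemma 3.3(i) and (ii).

We show that $G_e$ is a robust $(\alpha,\tau)$-outexpander. Suppose that $S$ violates the definition, and let $T$ be the set of vertices with fewer than $\alpha p$ in-neighbours in $S$. Then
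$$|S|+|T|>(1-\alpha)p,\qquad a(S,T)\le\alpha p^2,\qquad|S|,|T|\ge\tau p/2.$$
Summing out-degrees over $S$ and in-degrees over $T$ gives $|S|,|T|\le0.65p$. Hence $|S|,|T|\ge0.345p$. Delete the new vertex from $S$ and $T$, and apply Lemma 3.3(iii). Since $\alpha,1/L,L/C\ll\mu$, the resulting sets form a $\mu$-sparse pair in $D$, a contradiction.

By Lemma 4.2, $G_e$ has a Hamilton cycle. It corresponds to a $(u,v)$-path in $D$ with interior $W_e$, and hence of length $\ell(e)$. These paths complete the subdivision, which proves Lemma 4.4 and Theorem 4.1. ∎
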